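\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}{Convention}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of scattering for the Zakharov system]
{A short proof of decay and scattering for the Zakharov system in 3 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short physical space proof of the theorem of Hani, Pusateri and Shatah that small, smooth and localized solutions of the three dimensional Zakharov system are global, decay pointwise and scatter. The proof commutes one vector field with each equation, once. It gives the rate $t^{-1}$ for the wave and the rate $t^{-7/6}$, with no loss, for the Schr\"odinger component.
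\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem for the Zakharov system
\begin{equation}\label{Z}\tag{Z}
\left\{
\begin{array}{l}
i\partial_t u+\Delta u=nu,\\[.4em]
\Box n=\Delta|u|^2,
\end{array}
\right.
\qquad (u,n,\partial_t n)|_{t=0}=(u_0,n_0,n_1),
\end{equation}
with $\Box=\partial_t^2-\Delta$ and $(u,n):\R\times\R^3\to\C\times\R$. We give an elementary proof of the following result.

\begin{theorem}\label{main}
Let $N\geq100$ be an integer, let $\e_0>0$ be sufficiently small depending on $N$, and assume that
\begin{align}
\label{data1}
&\|u_0\|_{H^{N+1}}+\|\jb{x}^2u_0\|_{L^2}\leq\e_0,\\
\label{data2}
&\|(\Lambda n_0,n_1)\|_{H^{N-1}}+\|\jb{\Lambda}(\Lambda n_0,n_1)\|_{\dot B^0_{1,1}}
+\|\jb{x}(n_0,\jb{x}n_1)\|_{L^2}\leq\e_0 .
\end{align}
Then \eqref{Z} has a unique solution with $(u,n,\partial_tn)\in C(\R;H^{N+1}\times H^N\times H^{N-1})$, and
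\begin{equation}\label{decay}
\|u(t)\|_{L^\infty}\lesssim\e_0\jb{t}^{-7/6},\qquad \|n(t)\|_{L^\infty}\lesssim\e_0\jb{t}^{-1}.
\end{equation}
Moreover, there are solutions $u^\pm$ and $n^\pm$ of the free Schr\"odinger and wave equations such that
\[
\|u-u^\pm\|_{H^N}+\|n-n^\pm\|_{H^N}+\|\partial_t(n-n^\pm)\|_{H^{N-1}}\to0\quad\text{as }t\to\pm\infty .
\]
\end{theorem}

We write $\jb{x}=(1+|x|^2)^{1/2}$, $\Lambda=\sqrt{-\Delta}$ and $\|h\|_{\dot B^s_{1,1}}=\sum_{k\in\mathbb Z}2^{sk}\|P_kh\|_{L^1}$, where the $P_k$ are Littlewood--Paley projections. Constants depend at most on $N$.

Theorem \ref{main} is due to Hani, Pusateri and Shatah \cite{HPS}, up to two small improvements. In \cite{HPS} the rate for $u$ is $t^{-7/6+}$, and the last norm in \eqref{data2} is taken in $H^1$.

Zakharov \cite{Zakharov} introduced \eqref{Z} to describe Langmuir waves in a plasma, with $u$ the envelope of the electric field and $n$ the fluctuation of the ion density; see \cite{SulemBook}. For well-posedness we refer to Ozawa and Tsutsumi \cite{OT1}, Bourgain and Colliander \cite{BC}, and Ginibre, Tsutsumi and Velo \cite{GTV}, and for unconditional uniqueness to Masmoudi and Nakanishi \cite{MN}.

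Scattering was first studied with data at infinity, by Ozawa and Tsutsumi \cite{OT2}, Shimomura \cite{Shimomura}, and Ginibre and Velo \cite{GV}. For the Cauchy problem, Guo and Nakanishi \cite{GN} proved scattering for small radial data in the energy space. Guo, Lee, Nakanishi and Wang \cite{GLNW} replaced radial symmetry by one angular derivative, using a normal form and new Strichartz estimates. These results ask less of the data than Theorem \ref{main}, but do not give \eqref{decay}. A recent account is in \cite{GN2}.

The proof in \cite{HPS} uses space-time resonances. It deduces the decay of $u$ from a bound on $|x|^2e^{-it\Delta}u$, which requires two weights on the wave profile and two different spatial decompositions of the Schr\"odinger profile. Beck, Pusateri, Sosoe and Wong \cite{BPSW} simplified that proof and extended it to other couplings, assuming one more weight on $n_0$. They avoid the second weight on the wave profile, but keep the estimate of $|x|^2e^{-it\Delta}u$ and one of the decompositions. The proof below needs no second weight on either profile, no decomposition of the solution in space or frequency, and no bilinear multiplier estimates.

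Several of its ingredients come from earlier work. The two identities in Lemma \ref{identities} are physical space counterparts of the two null structures found in \cite{HPS}, and the bootstrap with a slowly growing top Sobolev norm follows that paper. Correcting $u$ by $(\Delta^{-1}n)u$, with an error expressed through the Galilean and scaling fields, is a device from the final value problem \cite{Shimomura,GV}, where it is applied to free solutions. We use it in exponential form, as is done for rough potentials, for instance in \cite{DW}. What we add is the use of the corrected field for the Cauchy problem, its $L^4$ estimate in Section \ref{secu}, and the trace argument of Section \ref{secn}.

\section{Preliminary setup and outline of the proof}

We use the following local theory \cite{GTV,MN}. Data in $H^{N+1}\times H^N\times H^{N-1}$ generate a unique maximal solution
\[
(u,n,\partial_tn)\in C([0,T^*);H^{N+1}\times H^N\times H^{N-1}),
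\]
and its norm in this space is unbounded if $T^*<\infty$. The mass $\|u(t)\|_{L^2}$ is conserved. Since $(\bar u(-t),n(-t))$ is also a solution, we only consider $t\geq0$.

It is convenient to write $n=\Delta m$. Define $m_0,m_1$ by $\widehat m_j=-|\xi|^{-2}\widehat n_j$.

\begin{lemma}\label{lemdata}
The pair $V=(m_1,\nabla m_0)$ satisfies $\|V\|_{H^{N+1}}+\|x\cdot\nabla V\|_{L^2}\lesssim\e_0$.
\end{lemma}

\begin{proof}
By \eqref{data2}, $\|\widehat n_0\|_{H^1}+\|\widehat n_1\|_{H^2}\lesssim\e_0$. Hardy's inequality then gives
\[
\||\xi|^{-1}\widehat n_0\|_{L^2}+\|\nabla\widehat n_0\|_{L^2}+\||\xi|^{-1}\nabla\widehat n_1\|_{L^2}\lesssim\e_0 .
\]
The function $\widehat n_1$ is continuous. It vanishes at the origin, because the Besov condition forces $\|P_kn_1\|_{L^1}\to0$ as $k\to-\infty$. Hence $|\widehat n_1(\xi)|\leq|\xi|\int_0^1|\nabla\widehat n_1(\theta\xi)|\,d\theta$ almost everywhere, and
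\[
\||\xi|^{-2}\widehat n_1\|_{L^2}\leq\||\xi|^{-1}\nabla\widehat n_1\|_{L^2}\int_0^1\theta^{-1/2}\,d\theta\lesssim\e_0 .
\]
These four norms control $\widehat V$ and $\xi\cdot\nabla\widehat V$ in $L^2$. (No term supported at $\xi=0$ can occur, since $\xi\cdot\nabla\widehat V\in H^{-1}_{\rm loc}$.) The derivatives of $V$ are controlled by the first norm in \eqref{data2}.
\end{proof}

Let $m$ be the real valued solution of
\begin{equation}\label{eqm}
\Box m=|u|^2,\qquad (m,\partial_tm)|_{t=0}=(m_0,m_1).
\end{equation}
Then $n=\Delta m$, by uniqueness for the wave equation. Set
\[
L=i\partial_t+\Delta,\qquad J=x+2it\nabla,\qquad S=t\partial_t+x\cdot\nabla,
\]
so that $LJ=JL$, $\Box S=(S+2)\Box$ and $\nabla_{t,x}S=(S+1)\nabla_{t,x}$. Our main unknowns are the vectors
\begin{equation}\label{WZ}
W=e^{m}J(e^{-m}u)=Ju-2it\,u\nabla m,\qquad Y=\nabla\big(Sm-it|\nabla m|^2\big).
\end{equation}
Up to a quartic term, $\|W\|_{L^2}^2$ is the classical pseudoconformal energy $\|Ju\|_{L^2}^2+4t^2\int n|u|^2$. All the structure of \eqref{Z} that we need is in the next lemma.

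\begin{lemma}\label{identities}
With $\nabla^2m$ denoting the Hessian matrix of $m$,
\begin{align}
\label{id1}
\dv(\bar u\,Ju)&=(S+3)|u|^2+it\Delta|u|^2,\\
\label{id2}
LW&=(n-2\nabla^2m)W+2uY .
\end{align}
\end{lemma}

\begin{proof}
For \eqref{id1}, take the divergence of
\begin{equation}\label{uJu}
\bar u\,Ju=x|u|^2-2t\im(\bar u\nabla u)+it\nabla|u|^2
\end{equation}
and use $\partial_t|u|^2=-2\dv\im(\bar u\nabla u)$.

For \eqref{id2}, note first that $(L-n)Ju=2it\,u\nabla n$. For any function $b$, the product rule and the relation $2it\nabla u=Ju-xu$ give
\[
(L-n)(2it\,bu)=2it\,u\Delta b-2u(S+1)b+2\nabla b\cdot Ju .
\]
Take $b=\partial_jm$, $j=1,2,3$, and subtract. The terms $2it\,u\nabla n$ cancel, leaving
\[
(L-n)W=2u\nabla Sm-2(\nabla^2m)Ju .
\]
Now substitute $Ju=W+2it\,u\nabla m$ and use $2(\nabla^2m)\nabla m=\nabla|\nabla m|^2$.
\end{proof}

After the energy estimates of Section \ref{secenergy}, these identities are used as follows.

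\subsubsection*{Weighted estimates for the wave}
The real part of \eqref{id1} expresses $\Box Sm$ in terms of $u$ and $Ju$. The energy inequality then controls $Y$ (Section \ref{secS}).

\subsubsection*{Decay of the wave}
The imaginary part of \eqref{id1} gains a factor $t^{-1}$ in the source $\Delta|u|^2$. Kirchhoff's formula only involves this source on spheres, and restricting $u$ to a sphere gains a further $t^{-1/2}$ (Section \ref{secn}).

\subsubsection*{Weighted estimates and decay for $u$}
The matrix in \eqref{id2} is real and symmetric, so $W$ stays bounded in $L^2$. The dispersive estimate, applied to the same equation, gives $\|W\|_{L^4}\lesssim t^{-1/4}$. A Gagliardo--Nirenberg inequality turns these two bounds into the rate $t^{-7/6}$ (Section \ref{secu}).

\section{Norms and bounds}\label{secnorms}

We begin with a crude bound that requires no smallness.

\begin{lemma}\label{crude}
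Let $M(t)=\e_0+\sup_{0\leq s\leq t}\|u(s)\|_{H^{100}}$. For $t<T^*$,
\[
\|\jb{x}^2u(t)\|_{L^2}\lesssim\jb{t}^2M(t),\qquad \|Ju(t)\|_{H^{50}}\lesssim\jb{t}M(t).
\]
In particular $Ju\in C([0,T^*);H^2)$.
\end{lemma}

\begin{proof}
For $0<\eta\leq1$, the bounded weight $a=\jb{x}^2/(1+\eta\jb{x}^2)$ satisfies $a\geq1/2$, $|\nabla a|\lesssim a^{1/2}$ and $|\Delta a|\lesssim1$, uniformly in $\eta$. Integrating by parts,
\begin{align*}
\frac{d}{dt}\|au\|_{L^2}^2&=4\int a\nabla a\cdot\im(\bar u\nabla u)\lesssim\|au\|_{L^2}\|a^{1/2}\nabla u\|_{L^2},\\
\|a^{1/2}\nabla u\|_{L^2}^2&=-\re\int a\bar u\Delta u+\frac12\int|u|^2\Delta a\lesssim\|au\|_{L^2}\|u\|_{H^2}.
\end{align*}
Thus $\|au(t)\|_{L^2}^{1/2}\lesssim\jb{t}M(t)^{1/2}$, and letting $\eta\to0$ gives the first bound. The second follows from
\[
\|xu\|_{H^{50}}^2\simeq-\int\overline{\widehat u}\,\dv\big(\jb{\xi}^{100}\nabla\widehat u\big)\,d\xi
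\lesssim\|u\|_{H^{100}}\|\jb{x}^2u\|_{L^2}.
\]
Continuity follows by interpolating these bounds with the continuity of $u$ in $H^{N+1}$.
\end{proof}

Fix $\delta=1/20$ and $\e=\sqrt{\e_0}$. For $T<T^*$ let
\begin{equation}\label{norm}
X(T)=\sup_{0\leq t\leq T}\Big(\jb{t}^{-\delta}\|u\|_{H^{N+1}}+\|Ju\|_{L^2}
+\jb{t}^{7/6}\|u\|_{L^\infty}+\jb{t}\|n\|_{L^\infty}\Big).
\end{equation}
This is a continuous function of $T$, and $X(0)\lesssim\e^2$.

\begin{convention}
In Sections \ref{secenergy}--\ref{secu} we assume that $X(T)\leq\e\leq1$, and all times lie in $[0,T]$.
\end{convention}

Under this assumption, two extra derivatives cost at most $\jb{t}^\delta$:
\begin{equation}\label{interp}
\|Ju\|_{H^2}\lesssim\e\jb{t}^{\delta},\qquad \|u\|_{W^{2,\infty}}\lesssim\e\jb{t}^{-7/6+\delta}.
\end{equation}
Indeed, $\|Ju\|_{H^{50}}\lesssim\e\jb{t}^{1+\delta}$ by Lemma \ref{crude}, and $\|u\|_{W^{50,\infty}}\lesssim\e\jb{t}^\delta$ by Sobolev embedding. Now use the interpolation inequality $\|h\|_{W^{2,p}}\lesssim\|h\|_{L^p}^{24/25}\|h\|_{W^{50,p}}^{1/25}$ for $p=2,\infty$, and note that $7/6+\delta\leq25\delta$. We will often use that $\jb{t}^{-7/6+2\delta}$ is integrable.

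Granting the propositions of the next four sections, we can conclude.

\begin{proof}[Proof of Theorem \ref{main}]
For small $\e$, Propositions \ref{proenergy}, \ref{pron} and \ref{prou} show that $X(T)\leq\e$ implies $X(T)\leq C\e^2<\e$. By continuity, $X(T)\leq C\e_0$ for all $T<T^*$. Proposition \ref{proenergy} then excludes blow-up, so $T^*=\infty$ and \eqref{decay} holds.

By \eqref{source} below, the source in \eqref{eqm} lies in $L^1_tH^{N+1}$. So there is a free wave $m^+$ with $\|\nabla_{t,x}(m-m^+)\|_{H^{N+1}}\to0$, and we take $n^+=\Delta m^+$. The profile $f=e^{-it\Delta}u$ satisfies $\|\partial_tf\|_{L^2}\leq\|n\|_{L^2}\|u\|_{L^\infty}\lesssim\jb{t}^{-7/6}$. Interpolating with Proposition \ref{proenergy},
\[
\|f(t')-f(t)\|_{H^N}\lesssim t^{(CN\e-1/6)/(N+1)},\qquad 1\leq t\leq t'\leq2t .
\]
For small $\e$ this is summable over dyadic $t$, so $f(t)$ converges in $H^N$.
\end{proof}

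\begin{remark}[Linear and product estimates]
We use the following standard facts; see for example \cite{SS,SulemBook,Taylor}. The free flows satisfy
\begin{equation}\label{disp}
\|e^{it\Delta}h\|_{L^4}\lesssim|t|^{-3/4}\|h\|_{L^{4/3}},\qquad
\|e^{it\Lambda}h\|_{L^\infty}\lesssim|t|^{-1}\|h\|_{\dot B^2_{1,1}} .
\end{equation}
Every $\phi\in C^2([0,T]\times\R^3)$ satisfies the energy inequality
\begin{equation}\label{waveenergy}
\|\nabla_{t,x}\phi(t)\|_{L^2}\leq\|\nabla_{t,x}\phi(0)\|_{L^2}+\int_0^t\|\Box\phi(s)\|_{L^2}\,ds .
\end{equation}
By finite speed of propagation, this needs no assumption at spatial infinity. Finally, Moser's inequality states that
\begin{equation}\label{moser}
\|\partial^\beta g\,\partial^\gamma h\|_{L^2}\lesssim\|g\|_{L^\infty}\|h\|_{H^k}+\|g\|_{H^k}\|h\|_{L^\infty},\qquad|\beta|+|\gamma|\leq k .
\end{equation}
\end{remark}

\section{Energy estimates}\label{secenergy}

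\begin{proposition}\label{proenergy}
We have
\[
\|\nabla_{t,x}m\|_{H^{N+1}}\lesssim\e^2,\qquad \|u\|_{H^{N+1}}\lesssim\e^2\jb{t}^{C\e}.
\]
Consequently $\|m\|_{L^\infty}+\|n\|_{H^N}+\|\partial_tn\|_{H^{N-1}}\lesssim\e^2$.
\end{proposition}

\subsection{Estimate $\|\nabla_{t,x}m\|_{H^{N+1}}\lesssim\e^2$}
By \eqref{moser},
\begin{equation}\label{source}
\||u|^2\|_{H^{N+1}}\lesssim\|u\|_{L^\infty}\|u\|_{H^{N+1}}\lesssim\e^2\jb{t}^{-7/6+\delta}.
\end{equation}
The estimate follows from \eqref{waveenergy} and Lemma \ref{lemdata}. It implies the stated bounds on $n=\Delta m$. It also bounds $m$, since $\|m\|_{L^\infty}\lesssim\|\widehat m\|_{L^1}\lesssim\|\nabla m\|_{H^1}$ by Cauchy--Schwarz.

\subsection{Estimate $\|u\|_{H^{N+1}}\lesssim\e^2\jb{t}^{C\e}$}
For $|\alpha|\leq N$ write $L\partial^\alpha u=F+R$, where $F=u\,\partial^\alpha n$. Every term of $R$ has at least one derivative on $u$. Applying \eqref{moser} to $n$ and $\nabla u$ with $k=N$, and then \eqref{interp}, we get
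\[
\|R\|_{H^1}\lesssim\|n\|_{L^\infty}\|u\|_{H^{N+1}}+\|n\|_{H^N}\|\nabla u\|_{L^\infty}
\lesssim\e\jb{t}^{-1}\|u\|_{H^{N+1}}+\e^3\jb{t}^{-7/6+\delta}.
\]
The term $F$ need not lie in $H^1$. In the spirit of \cite{OT1} and of the normal form in \cite{HPS}, we trade two space derivatives for one time derivative. The function $v=\partial^\alpha u+(1-\Delta)^{-1}F$ solves
\[
Lv=R+(1-\Delta)^{-1}(F+i\partial_tF).
\]
Multiplication by a $W^{1,\infty}$ function is bounded on $H^{-1}$, and $\partial_tu=i(\Delta u-nu)$. Hence \eqref{interp} gives
\begin{align*}
\|F\|_{H^{-1}}+\|\partial_tF\|_{H^{-1}}
&\lesssim\big(\|u\|_{W^{1,\infty}}+\|\partial_tu\|_{L^\infty}\big)\big(\|n\|_{H^N}+\|\partial_tn\|_{H^{N-1}}\big)\\
&\lesssim\e^3\jb{t}^{-7/6+\delta}.
\end{align*}
In particular $\|v-\partial^\alpha u\|_{H^1}\lesssim\e^3$. Estimating $v$ in $H^1$ by Duhamel's formula and summing over $\alpha$, we find
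\[
\|u(t)\|_{H^{N+1}}\lesssim\e^2+\e\int_0^t\jb{s}^{-1}\|u(s)\|_{H^{N+1}}\,ds .
\]
Gronwall's inequality finishes the proof. \qed

\section{Weighted estimates for the wave component}\label{secS}

\begin{proposition}\label{proS}
We have $\|\nabla Sm\|_{L^2}\lesssim\e^2$ and $\|Y\|_{L^2}\lesssim\e^2\jb{t}^\delta$.
\end{proposition}

\begin{proof}
By \eqref{eqm} and the real part of \eqref{id1},
\[
\Box Sm=(S+2)|u|^2=\re\dv(\bar u\,Ju)-|u|^2 .
\]
Therefore, by \eqref{interp},
\[
\|\Box Sm\|_{L^2}\lesssim\|u\|_{W^{1,\infty}}\big(\|Ju\|_{H^1}+\|u\|_{L^2}\big)\lesssim\e^2\jb{t}^{-7/6+2\delta}.
\]
At $t=0$ we have $\nabla_{t,x}Sm=(x\cdot\nabla+1)V$. So Lemma \ref{lemdata} and \eqref{waveenergy} give the first bound.

The Riesz transforms are bounded on $L^p$ for each fixed $2\leq p<\infty$, so
\begin{equation}\label{hessian}
\|\nabla^2m\|_{L^p}\lesssim\|n\|_{L^p}\leq\|n\|_{L^2}^{2/p}\|n\|_{L^\infty}^{1-2/p}\lesssim\e\jb{t}^{-1+2/p}.
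\end{equation}
Taking $p=40$ and using $H^1\subset L^{40/19}$, we obtain
\[
t\big\|\nabla|\nabla m|^2\big\|_{L^2}\lesssim t\|\nabla^2m\|_{L^{40}}\|\nabla m\|_{L^{40/19}}\lesssim\e^3\jb{t}^{\delta},
\]
which gives the second bound.
\end{proof}

\section{Decay estimate for the wave component}\label{secn}

\begin{proposition}\label{pron}
We have $\|n(t)\|_{L^\infty}\lesssim\e^2\jb{t}^{-1}$.
\end{proposition}

\subsection{Estimates on spheres}
Let $\Sigma$ be a sphere with any center $x$ and any radius $r>0$. For a test function $h$ and a unit vector $\omega$ we have $r^2|h(x+r\omega)|\leq\int_r^\infty|\nabla h(x+\rho\omega)|\rho^2\,d\rho$. Integrating in $\omega$ gives
\begin{equation}\label{trace1}
\|h\|_{L^1(\Sigma)}\leq\|\nabla h\|_{L^1(\R^3)},
\end{equation}
and this extends to $h\in W^{1,1}$. Apply it to $h=|g|^2$. At time $s>0$ we have $\nabla|g|^2=2\re(\bar g\nabla g)=s^{-1}\im(\bar gJg)$, as in \eqref{uJu}. Hence
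\begin{equation}\label{trace2}
\|g\|_{L^2(\Sigma)}^2\leq2\|g\|_{L^2}\|\nabla g\|_{L^2},\qquad
\|g\|_{L^2(\Sigma)}^2\leq s^{-1}\|g\|_{L^2}\|Jg\|_{L^2}.
\end{equation}

Let $s\geq1$. The first inequality in \eqref{trace2} and \eqref{interp} give
\[
\|(Ju,\nabla Ju)\|_{L^2(\Sigma)}\lesssim\e s^\delta .
\]
For $u$ and $\nabla u$ we can use either the second inequality, noting that $|J\partial_ku|\leq|\partial_kJu|+|u|$, or the $L^\infty$ bound in \eqref{interp}. This gives
\[
\|(u,\nabla u)\|_{L^2(\Sigma)}\lesssim\e s^\delta\min\big(s^{-1/2},\,rs^{-7/6}\big).
\]
The imaginary part of \eqref{id1} reads $s\Delta|u|^2=\im(\nabla\bar u\cdot Ju+\bar u\dv Ju)$. By Cauchy--Schwarz on $\Sigma$,
\begin{equation}\label{sphere}
\big\|\Delta|u(s)|^2\big\|_{L^1(\Sigma)}\lesssim\e^2s^{2\delta}\min\big(s^{-3/2},\,rs^{-13/6}\big),\qquad s\geq1 .
\end{equation}
For $s\leq1$, \eqref{trace1} bounds the left side by $C\|u\|_{H^3}^2\lesssim\e^2$.

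\subsection{Estimate $\|n\|_{L^\infty}\lesssim\e^2\jb{t}^{-1}$}
For $t\leq2$ this follows from Proposition \ref{proenergy} and Sobolev embedding. For $t\geq2$ we use Kirchhoff's formula
\[
n(t,x)=\cos(t\Lambda)n_0+\frac{\sin(t\Lambda)}{\Lambda}n_1
+\int_0^t\frac{1}{4\pi(t-s)}\int_{|y-x|=t-s}\Delta|u|^2(s,y)\,d\sigma(y)\,ds .
\]
By \eqref{data2}, $\|n_0\|_{\dot B^2_{1,1}}+\|\Lambda^{-1}n_1\|_{\dot B^2_{1,1}}\lesssim\e^2$. So the first two terms are $O(\e^2/t)$, by \eqref{disp}. In the last term we apply \eqref{sphere} with $r=t-s$, taking the first entry of the minimum for $s\leq t/2$ and the second for $s\geq t/2$. Up to a constant, this term is at most
\[
\frac{\e^2}{t}\int_0^{t/2}\jb{s}^{-3/2+2\delta}\,ds+\e^2\int_{t/2}^ts^{-13/6+2\delta}\,ds\lesssim\frac{\e^2}{t}.
\]
This proves Proposition \ref{pron}. \qed

\section{Weighted and decay estimates for the Schr\"odinger component}\label{secu}

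\begin{proposition}\label{prou}
We have $\|Ju\|_{L^2}+\jb{t}^{7/6}\|u\|_{L^\infty}\lesssim\e^2$.
\end{proposition}

By Lemma \ref{crude} and Propositions \ref{proenergy} and \ref{proS}, $W\in C([0,T];H^2)$ and the right side of \eqref{id2} lies in $L^\infty([0,T];L^2)$. This justifies the energy identity and Duhamel's formula for $W$. Note that $W(0)=xu_0$.

\subsection{Estimate $\|Ju\|_{L^2}\lesssim\e^2$}
Since $n-2\nabla^2m$ is a real symmetric matrix, \eqref{id2} gives $\frac{d}{dt}\|W\|_{L^2}^2=4\im\int uY\cdot\overline W$. By Proposition \ref{proS},
\begin{equation}\label{W2}
\|W(t)\|_{L^2}\leq\|xu_0\|_{L^2}+2\int_0^t\|u\|_{L^\infty}\|Y\|_{L^2}\,ds\lesssim\e^2 .
\end{equation}
The bound on $Ju$ follows, because $\|Ju-W\|_{L^2}\leq2t\|u\|_{L^\infty}\|\nabla m\|_{L^2}\lesssim\e^3$.

\subsection{Estimate $\|W\|_{L^4}\lesssim\e^2t^{-1/4}$}
Conservation of mass gives $\|u\|_{L^4}\leq\|u\|_{L^2}^{1/2}\|u\|_{L^\infty}^{1/2}\lesssim\e\jb{t}^{-7/12}$. We combine this with \eqref{id2}, \eqref{hessian} for $p=4$, \eqref{W2} and Proposition \ref{proS}. Since $7/12-\delta>1/2$, we get
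\[
\|LW\|_{L^{4/3}}\lesssim\|\nabla^2m\|_{L^4}\|W\|_{L^2}+\|u\|_{L^4}\|Y\|_{L^2}\lesssim\e^3\jb{t}^{-1/2}.
\]
Also $\|xu_0\|_{L^{4/3}}\leq\|\jb{x}^{-1}\|_{L^4}\|\jb{x}^2u_0\|_{L^2}\lesssim\e^2$. For $t\geq1$, Duhamel's formula and \eqref{disp} yield
\begin{equation}\label{W4}
\|W(t)\|_{L^4}\lesssim\e^2t^{-3/4}+\e^3\int_0^t(t-s)^{-3/4}s^{-1/2}\,ds\lesssim\e^2t^{-1/4}.
\end{equation}

\subsection{Estimate $\|u\|_{L^\infty}\lesssim\e^2\jb{t}^{-7/6}$}
For $t\leq1$ this follows from Proposition \ref{proenergy}. For $t\geq1$ let
\[
h=e^{-m-i|x|^2/4t}u,\qquad\text{so that}\qquad 2it\nabla h=e^{-m-i|x|^2/4t}\,W .
\]
As $m$ is real and bounded, $|h|\simeq|u|$ and $|\nabla h|\simeq t^{-1}|W|$. In particular $h\in H^1$, so $|h|\lesssim|x|^{-2}*|\nabla h|$. Splitting the kernel at $|x|=\rho$ gives
\[
\|h\|_{L^\infty}\lesssim\rho^{1/4}\|\nabla h\|_{L^4}+\rho^{-1/2}\|\nabla h\|_{L^2}.
\]
We choose $\rho=t^{1/3}$ and use \eqref{W2} and \eqref{W4}:
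\[
\|u(t)\|_{L^\infty}\lesssim t^{-1}\big(t^{1/12}\|W\|_{L^4}+t^{-1/6}\|W\|_{L^2}\big)\lesssim\e^2t^{-7/6}.
\]
This proves Proposition \ref{prou}, the last estimate needed in Section \ref{secnorms} for Theorem \ref{main}. \qed

\end{document}
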